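\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
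\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\br}{\{\cdot,\cdot\}}

\title{\bf Noncommutative Complex Structures on Projective Manifolds: Homogeneity and Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum group symmetry is shown to follow from the axioms of noncommutative complex geometry. We consider deformations of the Dolbeault double complex of a projective manifold which are orientable, which deform an ample line bundle, and whose Poisson structure is generically nondegenerate. The second condition is automatic for Fano manifolds. Neither a symmetry nor a metric is assumed. We prove that the manifold is a flag manifold and that, to first order, the deformation is a covariant calculus on a multiparameter quantum flag manifold. The converse also holds.
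\end{abstract}

\section{Introduction}

Noncommutative complex geometry has a widely accepted starting point. Following Khalkhali, Landi and van Suijlekom \cite{KLS}, and Beggs and Smith \cite{BS}, \'O Buachalla \cite{OB} defines a complex structure to be a bigrading of a differential $*$-calculus which makes it a double complex. Compact examples in which the whole Dolbeault double complex of a manifold survives deformation are nevertheless scarce. The familiar ones are noncommutative tori, twists along a torus action \cite{CL}, and quantum flag manifolds. Each has a great deal of symmetry, and one would like to know whether this reflects the limits of our methods or a property of the definition.

The subject has been approached from two sides. The first assumes symmetry. In \cite{OB} the calculus is taken to be covariant over a quantum homogeneous space, and Takeuchi's equivalence reduces its study to linear algebra. This is the setting of the Heckenberger--Kolb calculi on the irreducible quantum flag manifolds \cite{HK}, and of the later work on their K\"ahler structures \cite{OB2,Mat}, connections \cite{BGKO} and cohomology \cite{Tan}. It is also the setting of the calculi on full quantum flag manifolds in \cite{OBS,COR}.

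The second approach studies the Poisson bracket that an arbitrary deformation induces on differential forms \cite{CH,BM,Haw}. The closest result to ours is due to Hawkins \cite{Haw}. He proved that if a compact manifold is deformed together with a Riemannian metric and a trace, then its Poisson structure is built locally from commuting Killing fields. Without the trace he treated real surfaces, and found the torus and the Podle\'s sphere. A metric which deforms is not part of a complex structure, however, and it is a real restriction. The complex structures found in \cite{COR} on the full quantum flag manifold of $SU_3$ admit no covariant K\"ahler structure, because the candidate forms are not central.

In this paper we assume neither a symmetry nor a metric. We use only two features of quantum projective space noted in \cite{OB}: its top forms are isomorphic to the algebra as a bimodule, and it has quantum line bundles. We call these \emph{orientability} and \emph{polarisation}. For a Fano manifold the first implies the second.

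\begin{main}
Consider an orientable polarised deformation of the Dolbeault double complex of a projective manifold $X$, whose Poisson structure is nondegenerate on a dense set. Then $X$ is a flag manifold $G/L$. The Poisson structure is the Bruhat--Poisson structure of a multiparameter Drinfeld--Jimbo deformation of $G$, and the induced bracket on forms is covariant.
\end{main}

Thus the homogeneity and covariance postulated in \cite{OB} are forced, and the manifolds singled out there as a testing ground are the only ones that occur. For example, no smooth Fano hypersurface of degree at least three, and no Sklyanin projective plane, has an orientable, generically nondegenerate noncommutative complex structure. Like the results of \cite{Haw}, the theorem concerns the term of first order in the deformation parameter. We do not classify the higher order terms.

The proof begins from the fact, due to Chu and Ho \cite{CH} and to Hawkins \cite{Haw}, that an open symplectic leaf has affine coordinates in which the Poisson tensor is quadratic. We show that the modular vector field is holomorphic, and use it to identify each open leaf with an affine space. Every scalar invariant of the geometry is then a bounded polynomial, hence a constant. (Hawkins uses such a boundedness argument for the curvature of a surface.) The first of these invariants shows that the curvature of the polarisation is a K\"ahler form solving a Monge--Amp\`ere equation. The others show that this K\"ahler metric is homogeneous. The quantum group is recovered by averaging the bracket over the resulting group of isometries.

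\bigskip

The paper is organised as follows. Section 2 fixes the definitions and gives the precise statement, {\bf Theorem \ref{thm:main}}.

In Section 3 we study the open leaves. {\bf Proposition \ref{prop:liouville}} is the Liouville theorem on which the rest of the paper depends.

In Section 4, {\bf Proposition \ref{prop:flag}} shows that $X$ is a flag manifold.

In Section 5, {\bf Proposition \ref{prop:cov}} shows that the bracket is covariant for a Poisson--Lie structure.

In Section 6 this structure is shown to be of Drinfeld--Jimbo type, and the Poisson tensor of $X$ is identified.

Section 7 contains consequences, and examples explaining the hypotheses.

\section{Preliminaries and First Results}

In this section we pass from noncommutative complex structures to their semiclassical limits, recall the limits of the quantum flag manifolds, and state the main theorem. Throughout, $X$ is a compact connected complex manifold of dimension $n\geq 1$, with complex structure $J$. Its algebra of smooth complex forms is $\Om=\bigoplus\Om^{(a,b)}$.

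\subsection{Dolbeault Brackets}

A \emph{deformation} of $X$ is a differential graded $*$-algebra $\Om_\hbar$ over $\C[[\hbar]]$, with a complex structure in the sense of \cite{OB}, such that $\Om_\hbar^{(a,b)}\simeq\Om^{(a,b)}[[\hbar]]$ as modules, and whose operations reduce to the classical ones modulo $\hbar$. Dividing the graded commutator by $i\hbar$, and setting $\hbar=0$, gives a bracket of the following kind \cite[\S 2]{Haw}.

\begin{defn}
A \emph{Dolbeault bracket} is a bilinear map $\br:\Om\times\Om\to\Om$ of bidegree $(0,0)$, commuting with complex conjugation, such that
\begin{align*}
\{a,b\}&=-(-1)^{|a||b|}\{b,a\},\\
\{a,b\wedge c\}&=\{a,b\}\wedge c+(-1)^{|a||b|}b\wedge\{a,c\},\\
\{a,\{b,c\}\}&=\{\{a,b\},c\}+(-1)^{|a||b|}\{b,\{a,c\}\},\\
d\{a,b\}&=\{da,b\}+(-1)^{|a|}\{a,db\}.
\end{align*}
\end{defn}

By bidegree, the last identity holds separately for $\del$ and $\adel$. On functions the bracket is given by a Poisson tensor $\pi$, and we write $\pi^\sharp df=H_f=\{f,\cdot\}$. The bracket is \emph{generically nondegenerate} if the open set $X^\circ$ on which $\pi$ is nondegenerate is dense. For a real analytic bracket it suffices that $X^\circ$ be nonempty.

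The formula $D_{df}a=\{f,a\}$ defines a contravariant connection. This means that $D_\beta$ is linear over functions in the $1$-form $\beta$, and extends to a derivation of the algebra of tensor fields, commuting with contractions and acting on functions as $\pi^\sharp\beta$. It determines the bracket, and $DJ=0$. The Jacobi identity shows that $D$ is flat. Compatibility with $d$ shows that it is torsion-free, which gives
\begin{equation}\label{eq:torsion}
[\pi^\sharp\beta,\pi^\sharp\gamma]=\pi^\sharp(D_\beta\gamma-D_\gamma\beta).
\end{equation}

\subsection{Orientations and Polarisations}

\begin{defn}
An \emph{orientation} of a Dolbeault bracket is a positive volume form $\mu$ with $D\mu=0$.

A \emph{polarisation} is a Hermitian holomorphic line bundle $\cE$, such that $\cE$ or its dual is ample, together with a bracket $\Om^{(0,\bullet)}\times\Om^{(0,\bullet)}(\cE)\to\Om^{(0,\bullet)}(\cE)$ of degree zero. This is required to satisfy the graded Leibniz rule in each argument and the Jacobi identity, to be compatible with $\adel$, and to satisfy
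\begin{equation}\label{eq:unitary}
\{f,\langle s,s'\rangle\}=\langle\{f,s\},s'\rangle+\langle s,\{f,s'\}\rangle
\end{equation}
for real functions $f$ and sections $s,s'$ of $\cE$.
\end{defn}

These are the limits of the usual noncommutative notions. Suppose that $\Om_\hbar^{(n,n)}\simeq\Om_\hbar^0$ as bimodules. Then a central generator reduces to a nowhere vanishing form $\nu$ with $D\nu=0$, and $|\nu|$ is an orientation.

Suppose next that the Dolbeault complex of $\cE$ deforms to a differential graded bimodule over $\Om_\hbar^{(0,\bullet)}$, with an $\Om^0_\hbar$-valued inner product in degree zero for which $\langle s,s'f\rangle=\langle s,s'\rangle f$ and $\langle fs,s'\rangle=\langle s,f^*s'\rangle$. Then commutators give a polarisation. Indeed, (\ref{eq:unitary}) is the limit of the identity $[f,\langle s,s'\rangle]=\langle s,[f,s']\rangle-\langle[f,s],s'\rangle$ for $f=f^*$.

\begin{lem}\label{lem:fano}
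An orientable Dolbeault bracket on a Fano manifold has a polarisation.
\end{lem}
\begin{proof}
Take $\cE=K_X$, so that $\Om^{(0,\bullet)}(\cE)=\Om^{(n,\bullet)}$, and restrict the given bracket. The metric defined by $\langle s,s'\rangle\mu=i^{n^2}s'\wedge\overline{s}$ satisfies (\ref{eq:unitary}) because $D\mu=0$.
\end{proof}

\subsection{Covariant Brackets on Flag Manifolds}

For a finite sum $r=\sum Y_k\otimes Z_k$ of tensor products of vector fields, put
\[
\{a,b\}_r=\sum\Lie_{Y_k}a\wedge\Lie_{Z_k}b .
\]
We define $\{a,b,c\}_u$ in the same way for a sum $u$ of triple products.

Let $G$ be a compact connected semisimple group. We identify its Lie algebra $\fg=\bigoplus_s\fg_s$, with the $\fg_s$ simple, with the right invariant vector fields. Let $\langle\cdot,\cdot\rangle$ be minus the Killing form, extended complex bilinearly, and let $Z_k$ be an orthonormal basis. Any $r\in\Lambda^2\fg$ can be written as $r=\sum RZ_k\otimes Z_k$ with $R$ skew. We denote by $[r,r]\in\Lambda^3\fg$ the element corresponding to the $3$-form
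\begin{equation}\label{eq:rr}
\langle[RU,RV],W\rangle+\langle[RV,RW],U\rangle+\langle[RW,RU],V\rangle .
\end{equation}
Up to a fixed nonzero factor this is the Schouten square of $r$, and $\{a,b,c\}_{[r,r]}$ is the Jacobiator of $\br_r$.

We call $r$ \emph{standard} if there are a maximal torus $T$, a system of positive roots $\Delta^+$, and constants $c_s>0$, such that
\[
R\,\ft\subseteq\ft,\qquad RE_{\pm\alpha}=\pm ic_sE_{\pm\alpha}\quad\text{for each positive root $\alpha$ of $\fg_s$}.
\]
Writing $r^{\rm R}$ and $r^{\rm L}$ for the right and left translates of $r$, the Poisson--Lie structure $r^{\rm R}-r^{\rm L}$ is then the limit of a multiparameter Drinfeld--Jimbo deformation of $G$ \cite{LS}. Let $L\supseteq T$ be the Levi subgroup generated by a set of simple roots. Then $r^{\rm R}-r^{\rm L}$ projects to the \emph{Bruhat--Poisson structure} of $G/L$ \cite{LW}, the limit of the quantum flag manifold.

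A bracket on the forms of $G/L$ is \emph{covariant} with respect to $r$ if
\[
\Lie_Z\{a,b\}-\{\Lie_Za,b\}-\{a,\Lie_Zb\}=\{a,b\}_{\mathrm{ad}_Z r}\qquad\text{for all }Z\in\fg .
\]
This is the first order term of the covariance condition of \cite{OB}. It holds if and only if $\br-\br_r$ is $G$-invariant.

\begin{thm}\label{thm:main}
For a Dolbeault bracket on $X$ the following are equivalent.
\begin{enumerate}
\item The bracket is generically nondegenerate, and has an orientation and a polarisation.
\item $X$ is a flag manifold $G/L$ with an invariant complex structure, and there is a standard $r\in\Lambda^2\fg$ such that the bracket is covariant and $\pi$ is the Bruhat--Poisson structure.
\end{enumerate}
Moreover, $G$ can be chosen to preserve the orientation and the curvature of the polarisation.
\end{thm}

\begin{proof}[Proof that 2 implies 1]
Let $\mu$ be an invariant volume form. Since $\{f,\mu\}_r=0$, we have $\{f,\mu\}=v(f)\mu$ for an invariant vector field $v$. As $L$ contains a maximal torus, $v=0$. Flag manifolds are Fano, so Lemma \ref{lem:fano} gives a polarisation. At the point of $G/L$ given by the longest Weyl group element, $\pi$ is $-2$ times the image of $r$ in $\Lambda^2(\fg/\fl)$, which is nondegenerate. Since $\pi$ is real analytic, $X^\circ$ is dense.
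\end{proof}

The converse occupies Sections 3 to 6.

\subsection{The Podle\'s Sphere}

The simplest example is the limit of the quantum projective line, given in the usual coordinate by
\[
\{z,\bar z\}=i(1+|z|^2),\qquad \{z,dz\}=iz\,dz,\qquad \{\bar z,dz\}=-i\bar z\,dz .
\]
Here $X^\circ=\C$. The form $\theta=dz/(1+|z|^2)$ satisfies $D\theta=0$, and the round area form $i\theta\wedge\bar\theta$ is an orientation.

\section{The Open Symplectic Leaves}

In this section we introduce an algebra of tensor fields which are polynomial along the open leaves, and show that its scalars are constant. We fix a generically nondegenerate Dolbeault bracket with an orientation $\mu$. Repeated indices are summed.

\subsection{Affine Charts}

Over $X^\circ$ the map $\pi^\sharp$ identifies $D$ with an ordinary flat connection. So there are local real coframes $\theta_1,\dots,\theta_{2n}$ with $D\theta_i=0$ and $\mu=\theta_1\wedge\cdots\wedge\theta_{2n}$. By (\ref{eq:torsion}) the vector fields $\pi^\sharp\theta_i$ commute. They are therefore the coordinate fields $\del_i$ of a chart $(x^i)$, which we call an \emph{affine chart}. Two such charts differ locally by an affine map.

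Put $\pi^{ij}=\{x^i,x^j\}$, and let $e^j$ be the frame dual to $\theta_j$. Then
\begin{equation}\label{eq:frame}
dx^i=\pi^{ij}\theta_j,\qquad e^j=\pi^{ij}\del_i=-H_{x^j},\qquad d\theta_l=\tfrac12\,\del_l\pi^{jk}\,\theta_j\wedge\theta_k .
\end{equation}
The last formula follows from $[e^j,e^k]=H_{\pi^{jk}}=-\del_l\pi^{jk}e^l$. The \emph{components} of a tensor will always mean its components in the frames $e^j$ and $\theta_j$. The operator $D_{\theta_m}$ acts on them by $\del_m$.

Since $DJ=0$, a constant complex change of frame gives a coframe $\theta_a,\theta_{\bar a}$ of types $(1,0)$ and $(0,1)$. The formulae (\ref{eq:frame}) remain valid in the corresponding complex linear coordinates. The first assertion of the next lemma is the normal form of \cite{CH} and \cite[\S 2]{Haw}.

\begin{lem}\label{lem:quad}
The $\pi^{ij}$ are polynomials of degree at most two. In a frame adapted to type, $\del_a\pi^{\bar b\bar c}=0$ and $\del_a\del_c\pi^{\bar b k}=0$ for every index $k$.
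\end{lem}
\begin{proof}
We have $\{df,\theta_l\}=-\{f,d\theta_l\}$. Since $\theta_l$ is parallel, $\{\beta,\theta_l\}$ is linear over functions in $\beta$. Hence
\[
\{\theta_m,\theta_l\}=-D_{\theta_m}d\theta_l=-\tfrac12\,\del_m\del_l\pi^{jk}\,\theta_j\wedge\theta_k .
\]
By the Jacobi identity this form is parallel, so its components are constant. The two remaining assertions say that $d\theta_a$ has no $(0,2)$-part, and that $\{\theta_a,\theta_c\}$ has type $(2,0)$.
\end{proof}

\begin{defn}
Let $\cP$ be the set of smooth real tensor fields on $X$ whose components are polynomials in every affine chart.
\end{defn}

Clearly $\cP$ contains $J$ and $\mu$, and is closed under linear combinations, tensor products, contractions and $D$. By (\ref{eq:frame}) and Lemma \ref{lem:quad}, each $e^j$ maps polynomials to polynomials, and the structure functions of the frame are polynomials.

\begin{lem}\label{lem:rho}
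Let $\cE$ be a polarisation, and let $\rho$ be the real curvature form of its Chern connection, with the sign for which $[\rho]$ is a K\"ahler class. Then $\rho\in\cP$.
\end{lem}
\begin{proof}
Over $X^\circ$ the bracket gives $\cE$ a flat unitary connection. Choose a local unit section $s$ with $\{f,s\}=0$ for all $f$, and write $\adel s=\eta s$. Then $\{f,\eta\}s=-\{\adel f,s\}$, and by linearity over functions,
\[
(D_\beta\eta)\,s=-\{\beta^{(0,1)},s\}
\]
for every $1$-form $\beta$. If $\beta$ is parallel then so is $\beta^{(0,1)}$, and the Jacobi identity shows that the right side is parallel. So $\eta$ has affine components. The Chern connection has connection form $\eta-\bar\eta$, and $d(\eta-\bar\eta)$ has polynomial components by (\ref{eq:frame}).
\end{proof}

\subsection{The Modular Vector Field}

Let $F$ be the smooth function on $X$ obtained by pairing $\mu$ with $\pi^n/n!$, so that $X^\circ=\{F\neq0\}$. Put $\Psi=1/|F|$ on $X^\circ$. Since $X$ is compact, $\Psi$ is proper. By (\ref{eq:frame}), in an affine chart we have $\mu=\Pf^{-2}dx$, where $\Pf$ is the Pfaffian of $(\pi^{ij})$. Thus $\Psi=|\Pf|$ is a polynomial in each connected affine chart.

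The modular vector field \cite{Wei} is the smooth vector field on $X$ defined by $\phi(f)=\mathrm{div}_\mu H_f$.

\begin{lem}\label{lem:mod}
On $X^\circ$ we have $\phi=H_{\log\Psi}$, and $\phi$ is affine in every affine chart. The flow of $\phi$ is holomorphic and preserves $\mu$.
\end{lem}
\begin{proof}
Hamiltonian vector fields preserve the Liouville density $\Psi\mu=\Psi^{-1}dx$. This gives $\phi(f)=-H_f(\log\Psi)=\{\log\Psi,f\}$. So $\phi$ preserves $\pi$ and $\Psi$, and hence $\mu$. Applying the same fact to $H_{x^i}=\pi^{ij}\del_j$ gives $\del_j\pi^{ij}=H_{x^i}(\log\Psi)$. Therefore
\[
\phi=-\del_j\pi^{ij}\,\del_i ,
\]
which is affine. In a frame adapted to type, Lemma \ref{lem:quad} gives $\del_a\del_j\pi^{\bar bj}=0$. So $\Lie_\phi$ preserves the span of the $\del_a$. As it commutes with $\pi^\sharp$, it also preserves the span of the $\theta_a$. Thus $\Lie_\phi J=0$ on $X^\circ$, and by density on $X$.
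\end{proof}

\subsection{A Liouville Theorem}

From here until the end of Section 6 we also fix a polarisation $\cE$.

\begin{prop}\label{prop:liouville}
Each component $\cS$ of $X^\circ$ is isomorphic to $\R^{2n}$ as an affine manifold. The field $\phi$ has exactly one zero on $\cS$, and its linearisation there is invertible. Every function in $\cP$ is constant.
\end{prop}
\begin{proof}
The zero set of $\phi$ in $\cS$ is the critical set of $\Psi$, and it is nonempty because $\Psi$ has a minimum. It is locally an affine subspace, so $\Psi$ is constant on each of its components. The components are therefore compact. They are also complex analytic, since $\phi$ is holomorphic.

Now $\cE$ has a flat connection over $\cS$, so it has degree zero on every compact curve in $\cS$. As $\cE$ or its dual is ample, there are no such curves. Hence the zeros of $\phi$ in $\cS$ are isolated.

On the universal cover of $\cS$ there is a global parallel coframe, and hence a local diffeomorphism $x$ to $\R^{2n}$ which is locally an affine chart. We normalise it so that a lift of a minimum point of $\Psi$ is sent to $0$. Then $\Psi=p(x)$ for a single polynomial $p$, and $\phi=Nx$ for a single matrix $N$. This matrix is invertible, because the zero is isolated. So every critical point of $\Psi$ lies over $0\in\R^{2n}$. It is therefore a local minimum, and it is nondegenerate because $\phi=H_{\log\Psi}$.

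Thus $\Psi$ is a proper positive Morse function on $\cS$ with critical points of index zero only. As $\cS$ is connected, there is just one critical point, and $\cS$ is diffeomorphic to a ball.

In particular $x$ is defined on $\cS$ itself, and we can pull back the Euclidean metric. Along a geodesic of finite length $x$ is bounded, and so is $\Psi=p(x)$. The geodesic therefore stays in a compact subset of $\cS$, and can be extended. So the metric is complete, $x$ is a covering map, and $\cS\simeq\R^{2n}$.

A function in $\cP$ is bounded, since $X$ is compact, and it restricts to a polynomial on each $\cS$. Its differential therefore vanishes on $X^\circ$, and so on $X$.
\end{proof}

For the Podle\'s sphere the affine structure is that of the $z$-plane. The function $\Psi$ is a multiple of $1+|z|^2$, and $\phi$ generates the rotations about the origin.

\section{Homogeneity}

In this section we construct a K\"ahler metric on $X$, and show that it is homogeneous under a compact semisimple group which preserves every element of $\cP$.

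\subsection{The Monge--Amp\`ere Equation}

\begin{lem}\label{lem:MA}
The form $\rho$ is K\"ahler, and $\rho^n=c\mu$ for a constant $c>0$. Let $g$ be the associated metric, with Levi-Civita connection $\nabla$ and curvature $\Rm$. Then $g$, $g^{-1}$ and $\Rm$ lie in $\cP$, and $\nabla\cP\subseteq\cP$. Moreover, $\phi$ is a Killing field.
\end{lem}
\begin{proof}
The function $\rho^n/\mu$ lies in $\cP$, so it is a constant $c$. Write $\rho=\rho_0+i\del\adel u$ with $\rho_0$ K\"ahler. At a minimum point of $u$ the form $\rho$ is positive, and so $c>0$. Hence $\rho$ is everywhere nondegenerate, and by connectedness it is everywhere positive.

The matrix $g^{lk}=g(e^l,e^k)$ is polynomial with constant determinant, so its inverse is polynomial. The Koszul formula now shows that the Christoffel symbols of the frame $e^j$ are polynomials. This gives the assertions about $\nabla$ and $\Rm$.

By Lemma \ref{lem:mod}, the flow of $\phi$ takes $\rho$ to a K\"ahler form with the same class and the same volume form. By Calabi's uniqueness theorem \cite{Cal}, two such forms are equal.
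\end{proof}

For a Fano manifold polarised as in Lemma \ref{lem:fano}, $\rho$ is the Ricci form of $\mu$, and $g$ is K\"ahler--Einstein. We do not claim that $Dg=0$.

\subsection{Killing Fields}

We use Killing transport, as developed by Kostant \cite{Kos} and Nomizu \cite{Nom}. Let $\cJ=TX\oplus\mathrm{End}(TX)$. An element $\xi=(v,A)$ acts on tensor fields by $\xi\cdot s=\nabla_vs-A\cdot s$. Thus $\Lie_Zs=jZ\cdot s$, where $jZ=(Z,\nabla Z)$. Define a connection on $\cJ$ by
\[
\tn_u(v,A)=\big(\nabla_uv-Au,\ \nabla_uA-\Rm(u,v)\big).
\]
Its parallel sections with $A$ skew are exactly the jets $jZ$ of Killing fields. The Ricci and Bianchi identities give
\begin{equation}\label{eq:kostant}
\nabla_u(\xi\cdot s)=(\tn_u\xi)\cdot s+(\xi\cdot\nabla s)(u),\qquad
\widetilde{\Rm}(u,w)\xi=\big(0,(\xi\cdot\Rm)(u,w)\big),
\end{equation}
where $\widetilde{\Rm}$ is the curvature of $\tn$.

Let $\cK_x\subseteq\cJ_x$ consist of those $\xi$ for which $\xi\cdot s=0$ for all $s\in\cP$. The following lemma adapts the argument of Singer \cite{Sin}, and of Pr\"ufer, Tricerri and Vanhecke \cite{PTV}, for manifolds with constant curvature invariants.

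\begin{lem}\label{lem:singer}
Let $\fg$ be the Lie algebra of vector fields on the universal cover $\widetilde X$ which preserve every element of $\cP$. At each point, $j$ is an isomorphism from $\fg$ to the fibre of $\cK$, and $\fg$ spans the tangent space.
\end{lem}
\begin{proof}
Take a finite family of tensors in $\cP$. By Weyl's first fundamental theorem, every $O(2n)$-invariant polynomial in this family is a linear combination of complete contractions. It thus gives a function in $\cP$, which is constant. Invariant polynomials separate the orbits of a compact group. So the values of the family, in all orthonormal frames at all points, lie in a single $O(2n)$-orbit.

By compactness of $O(2n)$, any two tangent spaces are therefore related by a linear isometry which matches all the elements of $\cP$. Since $\nabla\cP\subseteq\cP$, this isometry matches the spaces $\cK_x$. They have constant dimension, and so form a subbundle $\cK$.

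The derivative $\nabla_v$ of a finite family is tangent to its orbit, so there is an $A$ with $\nabla_vs=A\cdot s$ for all $s$ in the family. A decreasing chain of nonempty affine subspaces stabilises, so one $A$ works for all of $\cP$. Hence $\cK$ surjects onto $TX$.

As $g\in\cP$, the endomorphism part of an element of $\cK$ is skew. By (\ref{eq:kostant}) and Lemma \ref{lem:MA}, the subbundle $\cK$ is preserved by $\tn$ and is flat. Over $\widetilde X$ it is thus trivialised by parallel sections, and these are the jets of the elements of $\fg$.
\end{proof}

\subsection{The Group of Symmetries}

\begin{prop}\label{prop:flag}
The manifold $X$ is simply connected. The algebra $\fg$ integrates to a compact connected semisimple group $G$, which acts effectively and transitively and preserves every element of $\cP$. Thus $X=G/L$ is a flag manifold.
\end{prop}
\begin{proof}
Lift $\phi$ to a Killing field on $\widetilde X$. Its $1$-jet is bounded, so its orbit under the isometry group of $\widetilde X$ is bounded in the finite-dimensional space of Killing fields. The span $\fc$ of this orbit is an ideal on which the isometry group acts boundedly. So $\fc$ has an invariant inner product, and $[\fc,\fc]$ is a compact semisimple Lie algebra.

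Let $x_0$ be a zero of $\phi$ with invertible linearisation $N$. For any vector field $Z$ we have $[Z,\phi](x_0)=NZ(x_0)$. Letting $Z$ run through $\fg$, we see that $\fc$ spans the tangent space at $x_0$. Letting $Z$ run through $\fc$, we see that $[\fc,\fc]$ does too.

The compact semisimple group generated by $[\fc,\fc]$ thus has an open orbit, and so is transitive. Hence $\widetilde X$ is a compact K\"ahler manifold, homogeneous under a compact semisimple group. By Borel's theorem \cite{Bor} it is a flag manifold. Its holomorphic Euler characteristic is $1$, and is divisible by the degree of the covering. So $\widetilde X=X$.

The isometries which preserve $\cP$ form a compact group with Lie algebra $\fg$, and we let $G$ be its identity component. It is transitive by Lemma \ref{lem:singer}. The Euler characteristic of $X$ is positive, so the isotropy group $L$ has maximal rank and contains the centre. The centre is therefore trivial, and $G$ is semisimple. As $G$ preserves the K\"ahler form $\rho$, the group $L$ is the centraliser of a torus \cite{Bor}.
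\end{proof}

\section{Covariance}

The group $G$ preserves $J$, $\mu$ and $\rho$, but it does not preserve the bracket. In this section we show that the failure is measured by a Lie bialgebra structure on $\fg$.

\subsection{Brackets Formed from Killing Fields}

\begin{lem}\label{lem:inj}
Let $u$ be a sum of tensor products of two Killing fields. If all the forms $\{a,b\}_u$ vanish at some fixed point, then $u=0$. If $u$ is a sum of products of three Killing fields and all the forms $\{a,b,c\}_u$ vanish identically, then $u=0$.
\end{lem}
\begin{proof}
Consider $(j\otimes j)u\in(T_xX\oplus\mathfrak{so}(T_xX))^{\otimes2}$ at the given point. Taking $a$ or $b$ to be a function shows that only its component $S\in\mathfrak{so}\otimes\mathfrak{so}$ can be nonzero. Write it as $S_{ik,jl}$, skew in $i,k$ and in $j,l$. Taking $a$ and $b$ to be $1$-forms shows that $S$ is symmetric in $k,l$. A tensor which is skew in $i,k$ and symmetric in $k,l$ vanishes. Since a Killing field is determined by its $1$-jet at a point, $u=0$.

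For the second assertion, take $a$ to be a function and apply the first. We find that the contraction of $u$ with any covector, at any point, in the first factor, vanishes. Hence $u=0$.
\end{proof}

\subsection{A Polynomial Tensor}

Write $D_\beta s=\kappa(\beta)\cdot s$, where $\kappa$ is a smooth section of $TX\otimes\cJ$. For any section $\lambda$ of this bundle, define
\[
Q\lambda\,(u,w)=(\tn_u\lambda)(w^\flat)+(\tn_w\lambda)(u^\flat)\in\cJ .
\]
The operator $Q$ is linear and commutes with isometries. If the $Z_k$ are Killing fields, then
\begin{equation}\label{eq:Q}
Q\Big(\sum Y_k\otimes jZ_k\Big)=\sum\Lie_{Y_k}g\otimes jZ_k .
\end{equation}
The components of $\kappa$ involve the inverse of the matrix $(\pi^{ij})$, and $\kappa$ does not lie in $\cP$. The next lemma shows that these terms cancel in $Q\kappa$.

\begin{lem}\label{lem:key}
Both components of $Q\kappa$ lie in $\cP$.
\end{lem}
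\begin{proof}
Work in an affine chart. For a vector field $v$, let $\Gamma(v)$ be the endomorphism $e^k\mapsto\nabla_ve^k$. The matrices $\Gamma^l=\Gamma(e^l)$ are polynomial. The element $\varepsilon(v)=(v,\Gamma(v))$ of $\cJ$ acts on a tensor by differentiating its components along $v$. Hence $\kappa(\beta)=\varepsilon(\pi^\sharp\beta)$. The formulae for the torsion and curvature of $\nabla$ in the frame $e^j$ give
\[
\tn_{e^l}\,\varepsilon(v)=\varepsilon([e^l,v])+\big(0,v(\Gamma^l)\big),
\]
where $v(\Gamma^l)$ is the entrywise derivative. By (\ref{eq:frame}),
\[
[e^l,\del_m]=\del_m\pi^{li}\,\del_i=\pi^\sharp(\iota_{e^l}d\theta_m).
\]
Taking $v=\del_m$, we obtain
\[
(\tn_{e^l}\kappa)(\theta_m)=\kappa\big(\iota_{e^l}d\theta_m-\nabla_{e^l}\theta_m\big)+(0,\del_m\Gamma^l).
\]
Since $\nabla$ is torsion-free and $\theta_m(e^l)$ is constant, the argument of $\kappa$ on the right is the $1$-form $w\mapsto\theta_m(\nabla_we^l)$. Now $(e^k)^\flat=g^{km}\theta_m$, and $g(\nabla_we^l,e^k)+g(\nabla_we^k,e^l)=w(g^{lk})$. Therefore
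\[
Q\kappa\,(e^l,e^k)=\kappa(dg^{lk})+\big(0,\ g^{km}\del_m\Gamma^l+g^{lm}\del_m\Gamma^k\big).
\]
Finally, $\kappa(dg^{lk})=\varepsilon(H_{g^{lk}})=-\del_ig^{lk}\,(e^i,\Gamma^i)$ is polynomial.
\end{proof}

\subsection{Averaging}

\begin{prop}\label{prop:cov}
There is an $r\in\Lambda^2\fg$ such that $\br_0=\br-\br_r$ is $G$-invariant. Moreover, $[r,r]$ is $\mathrm{ad}$-invariant.
\end{prop}
\begin{proof}
Let $\br_0$ be the average of the bracket over $G$, and let $\kappa_0$ be the average of $\kappa$. The averaged bracket satisfies all the axioms of a Dolbeault bracket except possibly the Jacobi identity.

For $s\in\cP$, both $s$ and $Ds$ lie in $\cP$, and so are $G$-invariant. Hence $(\kappa-\kappa_0)(\beta)\cdot s=0$. Thus $\kappa-\kappa_0$ takes values in $\cK$. By Lemma \ref{lem:singer} there are vector fields $Y_k$ such that
\[
\kappa-\kappa_0=\sum Y_k\otimes jZ_k ,
\]
where $Z_k$ is a basis of $\fg$.

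By Lemma \ref{lem:key}, $Q\kappa$ is $G$-invariant, so it equals its average $Q\kappa_0$. The $jZ_k$ are pointwise linearly independent. It follows from (\ref{eq:Q}) that every $Y_k$ is a Killing field.

Put $r=\sum Y_k\otimes Z_k$. The brackets $\br-\br_0$ and $\br_r$ agree when the first argument is a function. Both are derivations in that argument and are compatible with $d$, so they are equal. In particular $\br_r$ is graded antisymmetric. Lemma \ref{lem:inj} now shows that $r$ is skew. As its second factors lie in $\fg$, we have $r\in\Lambda^2\fg$.

Expand the Jacobi identity for $\br_0+\br_r$. The mixed terms cancel, because $r$ is skew and each $\Lie_{Z_k}$ is a derivation of $\br_0$. So the Jacobiator of $\br_r$ is minus that of $\br_0$, and is $G$-invariant. By Lemma \ref{lem:inj}, $[r,r]$ is invariant.
\end{proof}

\section{The Poisson--Lie Structure}

In this section we complete the proof of Theorem \ref{thm:main} by identifying first $r$ and then $\pi$.

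\subsection{The Element $r$ is Standard}

Lie bialgebra structures on compact simple Lie algebras were classified by Soibelman; see \cite{LS}. We give the argument for a semisimple algebra, since we must also exclude factors on which $c_s=0$.

\begin{lem}\label{lem:standard}
The element $r$ is standard.
\end{lem}
\begin{proof}
An invariant $3$-form on $\fg$ is a linear combination of the Cartan $3$-forms of the simple factors. So by (\ref{eq:rr}) there is an operator $A$, acting on $\fg_s$ by a real scalar $a_s$, such that
\begin{equation}\label{eq:mcybe}
[RU,RV]-R\big([RU,V]+[U,RV]\big)=A[U,V].
\end{equation}

We first show that $a_s>0$. The modular field depends linearly on $\pi$. The invariant part of $\pi$ contributes an invariant vector field, which is zero. Hence $\phi=-\frac12\sum[RZ_k,Z_k]$ lies in $\fg$. Now $X$ is a product of flag manifolds of positive dimension, one for each $\fg_s$, and $\phi$ has an isolated zero. So each component $\phi_s\in\fg_s$ is nonzero.

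Let $R_s$ be the compression of $R$ to $\fg_s$. It satisfies (\ref{eq:mcybe}) on $\fg_s$. Choose a unitary basis of the complexification of $\fg_s$ with $R_sU_j=i\lambda_jU_j$. Then
\[
\phi_s=-\tfrac12\sum i\lambda_j[U_j,\overline U_j],
\]
so for some $j$ both $\lambda_j$ and $[U_j,\overline U_j]$ are nonzero. Putting $U=U_j$ and $V=\overline U_j$ in (\ref{eq:mcybe}) for $R_s$ gives $a_s=\lambda_j^2>0$.

Let $C=A^{1/2}$, with eigenvalues $c_s>0$. By (\ref{eq:mcybe}),
\[
\fb=\{RV+iCV\mid V\in\fg\}
\]
is a real subalgebra of $\fg_\C$, complementary to $\fg$. As $R$ is skew, $\fb$ is Lagrangian for the invariant form $\mathrm{Im}\langle C^{-1}\cdot,\cdot\rangle$.

The group generated by $\fb$ acts isometrically on the symmetric space $G_\C/G$ with an open orbit, and so is transitive. By dimension, no nonzero element of $\fb$ vanishes at any point of $G_\C/G$. A nonzero semisimple subalgebra of $\fb$ would contain a nonzero element generating a relatively compact group, and such a group has a fixed point. So $\fb$ is solvable.

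It follows that $\fb$ lies in a Borel subalgebra $\fp$. Let $\fn$ be the nilradical of $\fp$, and put $\ft=\fp\cap\fg$. Taking orthogonal complements gives $\fn=\fp^\perp\subseteq\fb$. For $U\in\fn$ this says that $R(\mathrm{Im}\,U)=C\,\mathrm{Re}\,U$. Applying it also to $iU$ gives $RU=iCU$. Thus $R$ has the required form on $\fn\oplus\overline\fn$, and being skew it preserves $\ft$.
\end{proof}

\subsection{The Poisson Tensor}

A flag manifold has many covariant Poisson structures. For the $2$-sphere these are the limits of all the Podle\'s spheres. The flat contravariant connection on $K_X$ singles out the Bruhat--Poisson structures.

\begin{lem}\label{lem:bruhat}
The base point of $X$ can be chosen so that $L$ is generated by $T$ and a set of simple roots, and $\pi$ is the Bruhat--Poisson structure of $r$.
\end{lem}
\begin{proof}
Begin with any $T$-fixed base point. Write $\fg=\fl\oplus\fm$, with corresponding sets of roots $\Delta_\fl$ and $\Delta_\fm$.

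Let $\widehat X$ be the unit circle bundle of $K_X$, for the metric defined by $\mu$. We have $\widehat X=G/L'$, where $L'$ is the kernel of the character by which $L$ acts on $K_X$. The orthogonal complement of $\fl'$ is $\fm\oplus\R W$, with $W$ central in $\fl$. Since $K_X^{-1}$ is ample, $\alpha(W)\neq0$ for all $\alpha\in\Delta_\fm$.

The brackets $\{f,h\}$ and $\{f,s\}$, for functions $f,h$ and sections $s$ of $K_X$, define a circle-invariant bivector $\widehat\pi$ on $\widehat X$. The fibres are one-dimensional, so its Jacobi identity need only be checked when two of the arguments are functions on $X$. It therefore holds, because $\pi$ is Poisson and $D$ is flat.

By Proposition \ref{prop:cov}, $\widehat\pi$ is the projection of $r^{\rm R}-\sigma^{\rm L}$ for an $L$-invariant $\sigma\in\Lambda^2(\fm\oplus\R W)$. As $\fm$ has no $T$-invariant vectors, $\sigma\in\Lambda^2\fm$. The corresponding skew operator vanishes on $\fl$. It acts on $E_\alpha$, for $\alpha\in\Delta_\fm$, by an imaginary scalar $\sigma_\alpha=-\sigma_{-\alpha}$. Invariance under $L$ means that $\sigma_{\alpha+\gamma}=\sigma_\alpha$ whenever $\gamma\in\Delta_\fl$ and $\alpha+\gamma$ is a root.

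Left and right invariant vector fields commute, and have opposite brackets. So the Jacobi identity for $\widehat\pi$ says that $[\sigma,\sigma]$ and $[r,r]$ agree as $3$-forms on $\fm\oplus\R W$. By (\ref{eq:mcybe}) the latter is $\langle C^2[\cdot,\cdot],\cdot\rangle$. Evaluate (\ref{eq:rr}) on $(E_\alpha,E_{-\alpha},W)$, and on $(E_\alpha,E_\beta,E_\gamma)$ with $\alpha+\beta+\gamma=0$. For roots of $\fg_s$ lying in $\Delta_\fm$ we find
\[
\sigma_\alpha^2=-c_s^2,\qquad \sigma_\alpha\sigma_\beta+\sigma_\beta\sigma_\gamma+\sigma_\gamma\sigma_\alpha=c_s^2 .
\]
So $\sigma_\alpha=\pm ic_s$, and the three signs in the second equation are not all equal.

Let $\Delta_\sigma$ be the set of $\alpha\in\Delta_\fm$ with the positive sign. Suppose that $\alpha,\beta\in\Delta_\sigma$ and that $\alpha+\beta$ is a root. It cannot lie in $\Delta_\fl$, since this would give $\sigma_\alpha=\sigma_{-\beta}$. By the second equation it lies in $\Delta_\sigma$. Hence the union of $\Delta_\sigma$ with a positive system for $\fl$ is a positive system for $\fg$, in which $\fl$ is generated by $\ft$ and simple roots.

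A Weyl group element $w$ takes this system to $\Delta^+$. After the base point is moved by $w$, the element $\sigma$ becomes the component of $r$ in $\Lambda^2\fm$. Then $\pi$ is the projection of $r^{\rm R}-r^{\rm L}$.
\end{proof}

Propositions \ref{prop:flag} and \ref{prop:cov}, together with Lemmas \ref{lem:standard} and \ref{lem:bruhat}, show that 1 implies 2 in Theorem \ref{thm:main}. The last assertion of the theorem holds because $\mu$ and $\rho$ lie in $\cP$. \qed

\section{Consequences and Examples}

In this section we apply the theorem to Fano manifolds, relate it to the framework of \cite{OB}, and discuss its hypotheses.

\subsection{Fano Manifolds}

\begin{cor}\label{cor:fano}
A Fano manifold with an orientable, generically nondegenerate Dolbeault bracket is a flag manifold. The orientation is the volume form of a K\"ahler--Einstein metric, up to a constant factor, and the bracket is covariant.
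\end{cor}
\begin{proof}
Combine Lemma \ref{lem:fano}, Theorem \ref{thm:main} and Lemma \ref{lem:MA}.
\end{proof}

In particular, the only del Pezzo surfaces which occur are $\C P^2$ and $\C P^1\times\C P^1$.

The theorem also restricts the underlying noncommutative projective variety. The component $\pi^{(2,0)}$ is holomorphic, since the bracket is compatible with $\adel$. It is invariant under the maximal torus $T$, since $r$ is. On $\C P^2$ it therefore either vanishes identically or vanishes on a triangle of lines. The Poisson structure of a Sklyanin plane vanishes on a smooth cubic. So it is not the holomorphic part of any orientable, generically nondegenerate Dolbeault bracket.

\subsection{Reduction to the Cotangent Space}

Takeuchi's equivalence describes a covariant calculus by the module and comodule structures of its cotangent space. We now obtain the semiclassical form of this description with no covariance hypothesis. For covariant brackets on Poisson--Lie groups it is developed in \cite{BM,MT}.

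\begin{cor}
In the situation of Theorem \ref{thm:main}, let $V$ be the cotangent space at the base point. Then $\beta\circ\gamma=D_\beta\gamma$ is an $L$-equivariant product on $V$, and the bracket is determined by $r$ and this product. If $(G,L)$ is a symmetric pair, then the product vanishes and the bracket is determined by $r$.
\end{cor}
\begin{proof}
The product is well defined because $\pi$ vanishes at the base point. We have $\kappa=\kappa_0+\sum RZ_k\otimes jZ_k$. The section $\kappa_0$ is $G$-invariant, so it is determined by its value at the base point, and this value is $L$-invariant. The value there of the second term depends only on the restriction of $R$ to $\fm$, which commutes with $L$. This proves the first assertions. For a symmetric pair, some element of $L$ acts on $V$ as $-1$, so an equivariant product is zero.
\end{proof}

Thus for a symmetric pair with $R|_\ft=0$, the bracket agrees with the limit of any covariant calculus of classical dimension, and in particular with that of the Heckenberger--Kolb calculus. For other pairs, the existence of a bracket is a question about finitely many equations on $V$, which we do not pursue here.

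\subsection{The Role of the Hypotheses}

Without a polarisation, the modular field still gives a strong restriction.

\begin{prop}
A compact K\"ahler manifold with an orientable, generically nondegenerate Dolbeault bracket is either uniruled or finitely covered by a complex torus.
\end{prop}
\begin{proof}
By Lemma \ref{lem:mod}, $\phi$ is holomorphic and vanishes at a minimum point of $\Psi$. A compact K\"ahler manifold with a nonzero holomorphic vector field having a zero is uniruled \cite{Fuj,Lie}.

If $\phi=0$, then $dF=0$ on $X^\circ$, so $F$ is constant and $X^\circ=X$. In this case $D$ is a flat connection on the bundle of $(1,0)$-forms, and the real Chern classes of $X$ vanish. By Yau's theorem \cite{Yau}, $X$ has a flat K\"ahler metric, and so is finitely covered by a torus.
\end{proof}

This excludes manifolds of general type, K3 surfaces, and all other simply connected Calabi--Yau manifolds.

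\begin{rem}
Let $r$ be a bivector in a real abelian Lie algebra of holomorphic vector fields. Then $\br_r$ is a Dolbeault bracket, and it is quantised by the twist $\exp(i\hbar r/2)$. This gives three instructive examples.
\begin{enumerate}
\item On an abelian variety, a nondegenerate $r$ gives a noncommutative torus, which is orientable. So the polarisation cannot be omitted from Theorem \ref{thm:main}.
\item On a toric Fano manifold, a nondegenerate $r$ on the real Lie algebra of the complex torus gives a generically nondegenerate bracket. So orientability cannot be omitted from Corollary \ref{cor:fano}.
\item On a toric Fano manifold, an $r$ on the Lie algebra of the compact torus gives a Connes--Landi deformation, which is orientable and polarised. So nondegeneracy cannot be omitted from either statement.
\end{enumerate}
We do not know a classification in the remaining case, that of uniruled K\"ahler manifolds without a polarisation.
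\end{rem}

\end{document}
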